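\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\TL}{\widehat{TL}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ann}{Ann}

\title[Towers of cell quotients of type $\tilde A$]{Towers of cell quotients of type $\tilde A$\\ and a normal form in every height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

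\begin{abstract}
The fully commutative elements of type $\tilde A$ are the affine permutations of height at most $2$, the height being the length of a longest decreasing subsequence. Al Harbat gave a normal form for them and deduced that the tower of affine Temperley-Lieb algebras is faithful. We give a normal form, with explicit inequalities, for the elements of any given height. We then prove that every quotient of the affine Hecke algebra of type $\tilde A$ by a Kazhdan-Lusztig cell ideal gives a faithful tower, over any commutative ring and for any invertible parameter. This includes the affine Temperley-Lieb algebras of every rank $N$, whose arrows are moreover split. The proof identifies each cell ideal with the annihilator of an explicit module.
\end{abstract}

\maketitle

\section{Introduction}

Let $W_n=W(\tilde A_{n-1})$ be the affine Coxeter group of type $\tilde A$ with $n$ generators, seen as a group of permutations of $\Z$. The \emph{height} of $w\in W_n$ is the largest length of a decreasing subsequence of $w$. By a theorem of Green \cite{Gr}, $w$ is fully commutative exactly when its height is at most $2$.

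Al Harbat classified these elements by a normal form \cite[Theorem 2.11]{AH1}. He used it to show that the tower of affine Temperley-Lieb algebras is faithful over an integral domain of characteristic $0$ \cite[Theorem 5.4]{AH1}. He later treated types $\tilde B$, $\tilde C$, $\tilde D$ \cite{AH2,AH3}, gave a canonical form for all elements of $W_n$, and proved that the tower of affine Hecke algebras $H_n$ is faithful over any commutative ring \cite[Corollary 4.9]{AH4}. Li \cite{Li} obtained embeddings of Hecke algebras from edge contractions in general Coxeter graphs.

The Temperley-Lieb algebra and the Hecke algebra are two members of one family. To each set $\Lambda$ of partitions of $n$ that is closed upwards in the dominance order there corresponds a \emph{cell ideal} $I_\Lambda$ of $H_n$. The empty set gives $H_n/I_\Lambda=H_n$. The set $\{\lambda : \lambda_1>N\}$ gives the affine Temperley-Lieb algebra of rank $N$, which has a basis indexed by the elements of height at most $N$; the usual algebra is the case $N=2$. We extend both results of \cite{AH1} to this setting.

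The first part of the paper classifies the elements of height $N$, for all $N$ (Theorem~\ref{NF}). Each is given by an explicit reduced word, and the parameters of the word are subject only to inequalities between neighbouring entries. The words are the cyclic decompositions of Denton \cite{De}, and the splitting of a permutation into increasing levels is classical (see \cite[Proposition 2.1]{MT} for the affine case). What we add is the exact set of inequalities. For $N=2$, other descriptions are in \cite{HJ,BJN,BM}. The affine matrix-ball construction \cite{CPY} parametrizes each two-sided cell by tabloids and weights, rather than by reduced words.

The second part concerns the homomorphisms $R_n:H_n\to H_{n+1}$ of \cite{AH1}. Let $K$ be any commutative ring and let the parameter $q$ be any unit of $K$. Let $I$ be a cell ideal of $H_n$, and let $I^+, I^{++},\dots$ be the ideals that it generates in $H_{n+1},H_{n+2},\dots$. Our main result, Theorem~\ref{main}, shows that \emph{all arrows of the tower}
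$$
H_n/I\stackrel{R_n}{\longrightarrow}H_{n+1}/I^{+}\stackrel{R_{n+1}}{\longrightarrow}H_{n+2}/I^{++}\longrightarrow\cdots
$$
\emph{are injective}. It also computes the inverse image under $R_n$ of every cell ideal. For the Temperley-Lieb algebras of rank $N$, the levels of the first part provide a linear left inverse of $R_n$ (Theorem~\ref{TLN}). Some hypothesis on $I$ is needed, even over $\mathbb Q$ (Remark~\ref{limits}).

The proof in \cite{AH1} computes the leading terms of the image of a basis element. We show instead that every cell ideal is the annihilator of a sum of explicit modules (Theorem~\ref{ann}), and that each of these modules extends to the next algebra of the tower. Finite analogues of the annihilator theorem are in \cite{Ha,DN}. We rely on the description of the cells of $W_n$ by Shi, Lusztig and N.~Xi.

Here is the plan. Section~2 establishes the normal form. Section~3 recalls the facts on cells that we need and describes the cell ideals. Section~4 constructs the modules and determines their annihilators. Section~5 proves that the towers are faithful.

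\section{A normal form for the elements of given height}

We write $\N=\{0,1,2,\dots\}$. For $n\ge1$, let $W_n^e$ be the group of bijections $w$ of $\Z$ with $w(i+n)=w(i)+n$, and let $\rho\in W_n^e$ be the shift $i\mapsto i+1$. For $n\ge2$ and $i\in\Z/n\Z$, let $\sigma_i$ exchange $j$ and $j+1$ for all $j\equiv i$. These elements are the Coxeter generators of $W_n$; the generator $\sigma_0$ is called $a_n$ in \cite{AH1}. We put $W_1=\{1\}$. Then $W_n^e=W_n\rtimes\langle\rho\rangle$. A subset of $\Z$, or a function on $\Z$, is \emph{periodic} if it is invariant under translation by $n$.

An \emph{inversion} of $w$ is a pair $(i,j)$ with $i<j$ and $w(i)>w(j)$. The \emph{code} of $w$ is the periodic sequence
$$c_i(w)=\#\{j>i : w(j)<w(i)\},$$
and the Coxeter length is $l(w)=c_1(w)+\dots+c_n(w)$, see \cite{BB}. For $w\in W_n\rho^d$ and $p,p'\in\Z$ we have
\begin{equation}\label{flux}
\#\{i>p : w(i)\le p'\}-\#\{i\le p : w(i)>p'\}=p'-p-d .
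\end{equation}
Indeed, the difference of the two sides does not depend on $p$ or $p'$. It vanishes for $w=\rho^d$, and it is unchanged when $w$ is replaced by $\sigma_iw$, as one sees by taking $p'\not\equiv i$.

Let $B\subsetneq\Z$ be periodic. We denote by $d_B$ the product of the commuting words $\sigma_i\sigma_{i+1}\cdots\sigma_j$, where $[i,j]$ runs over the maximal intervals of $B$ modulo $n$. It sends $b\in B$ to $b+1$. It sends $y\notin B$ to $y'+1$, where $y'$ is the predecessor of $y$ in $\Z\setminus B$. Its inversions are the pairs $(b,y)$ where $b\in B$ and $y$ is the least element of $\Z\setminus B$ above $b$.

We call a periodic set $S\subsetneq\Z$ a \emph{cut} of $w$ if $w$ has no inversion $(j,i)$ with $j\notin S$ and $i\in S$.

\begin{lemma}\label{push}
Let $S$ be a cut of $w$. The inversions of $d_{w(S)}w$ are those of $w$ together with exactly one new inversion $(i,j)$ for each $i\in S$, and this inversion has $j\notin S$. In particular the code of $d_{w(S)}w$ is $c(w)+\mathbf 1_S$.
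\end{lemma}

\begin{proof}
The pairs whose relative order changes are the $(i,j)$ such that $(w(i),w(j))$ is an inversion of $d_{w(S)}$. There is one for each $i\in S$, and it has $j\notin S$ and $w(i)<w(j)$. Since $S$ is a cut, $i<j$.
\end{proof}

Let $c:\Z\to\N$ be periodic with at least one zero. Put $S_t=\{i : c_i\ge t\}$ and $T=\max c$, and define the word
\begin{equation}\label{word}
\mathbf w(c)=d_{S_T+T-1}\cdots d_{S_3+2}\;d_{S_2+1}\;d_{S_1}.
\end{equation}
The next lemma is known \cite{BB,De}. We include a proof in our conventions.

\begin{lemma}\label{code}
The word $\mathbf w(c)$ is reduced and represents the only element of $W_n$ with code $c$.
\end{lemma}

\begin{proof}
Let $w_t$ be the product of the last $t$ factors. By induction $w_t(i)\le i+t$ for all $i$, with equality on $S_t$. Hence $S_{t+1}$ is a cut of $w_t$, and its image is $S_{t+1}+t$. By Lemma~\ref{push} the code of $w_T$ is $c$. The word has $c_1+\dots+c_n$ letters, so it is reduced.

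Let $w$ have code $c$, and let $i<j$. The number of $x>i$ with $w(x)<w(j)$ is
$$c_j+\#\{x : i<x<j,\ w(x)<w(j)\},$$
and $w(i)>w(j)$ if and only if $c_i$ exceeds this number. By induction on $j-i$, the code determines all inversions of $w$. It therefore determines the coset $\langle\rho\rangle w$.
\end{proof}

\begin{definition}
The \emph{level} $\kappa_w(j)$ of $j\in\Z$ is the largest $k$ for which there are $i_1<\dots<i_k=j$ with $w(i_1)>\dots>w(i_k)$. The \emph{height} of $w$ is the maximum of $\kappa_w$.
\end{definition}

The terms of a decreasing subsequence are distinct modulo $n$, so the height $N$ is at most $n$. The function $\kappa_w$ is periodic and maps $\Z$ onto $\{1,\dots,N\}$. Every inversion $(i,j)$ satisfies $\kappa_w(i)<\kappa_w(j)$. In particular $w$ is increasing on each level.

Now let $\kappa$ be any periodic surjection $\Z\to\{1,\dots,N\}$. We put
$$
\begin{aligned}
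j^-&=\max\{i<j : \kappa(i)=\kappa(j)\},\\
j^*&=\max\{i<j : \kappa(i)=\kappa(j)-1\}\quad\text{if }\kappa(j)>1,\\
\delta(i,j)&=\#\{x : i<x<j,\ \kappa(x)>\kappa(i)\}.
\end{aligned}
$$

\begin{definition}
A pair $(\kappa,c)$, with $\kappa$ as above and $c:\Z\to\Z$ periodic, is \emph{$N$-admissible} if
\begin{itemize}
\item[(A)] $c_j=0$ whenever $\kappa(j)=N$;
\item[(B)] $c_{j^-}-c_j\le\delta(j^-,j)$ for all $j$;
\item[(C)] $c_{j^*}-c_j>\delta(j^*,j)$ whenever $\kappa(j)>1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{necessary}
If $w$ has height $N$, then $(\kappa_w,c(w))$ is $N$-admissible.
\end{lemma}

\begin{proof}
No inversion begins at a position of level $N$, which gives (A).

Let $i=j^-$, so that $w(i)<w(j)$. A position $x>i$ with $w(x)<w(i)$ either lies between $i$ and $j$ and is counted by $\delta(i,j)$, or lies beyond $j$ and is counted by $c_j$. This gives (B).

Let $i=j^*$. There is an inversion $(i',j)$ with $i'$ on the level of $i$. Then $i'\le i$, so $w(i)\ge w(i')>w(j)$. Each $x$ counted by $\delta(i,j)$ has level at least that of $j$, so $w(x)<w(j)$. Thus $c_i$ counts these $x$, the position $j$, and the positions counted by $c_j$. This gives (C).
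\end{proof}

\begin{lemma}\label{sufficient}
Every $N$-admissible pair is $(\kappa_w,c(w))$ for some $w\in W_n$.
\end{lemma}

\begin{proof}
We use induction on $N$, for all $n$ at once. For $N=1$ take $w=1$.

Let $N>1$. Put $A=\kappa^{-1}(1)$ and $U=\Z\setminus A$, and let $n'$ be the number of classes of $U$ modulo $n$. Choose an increasing bijection $u:\Z\to U$. The pair $(\kappa\circ u-1,\,c\circ u)$ has period $n'$ and is $(N-1)$-admissible. It therefore comes from some $w'\in W_{n'}$.

For $i\in A$ put $w(i)=i+c_i$. If $i<j$ are consecutive in $A$, then $\delta(i,j)=j-i-1$, and (B) says that $w(i)<w(j)$. So $\Z\setminus w(A)$ also has $n'$ classes. Choose an increasing bijection $u':\Z\to\Z\setminus w(A)$, and for $i\in A$ set
$$r(i)=\max\{t : u(t)<i\},\qquad r'(i)=\max\{t : u'(t)<w(i)\}.$$
For consecutive $i<j$ in $A$ we have $r(j)-r(i)=j-i-1$ and $r'(j)-r'(i)=w(j)-w(i)-1$. Hence $r'(i)-r(i)-c_i$ is constant on $A$, and after shifting $u'$ we may assume that it is $0$. Setting $w(u(t))=u'(w'(t))$, we obtain $w\in W_n^e$ such that
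\begin{equation}\label{compare}
w(u(t))<w(i)\iff w'(t)\le r(i)+c_i\qquad(i\in A,\ t\in\Z).
\end{equation}

Suppose that $j=u(t)$ has $\kappa(j)=2$, and let $i=j^*$. Then $t=r(i)+\delta(i,j)+1$. Since $t$ has level $1$ for $w'$, formula \eqref{flux} with $p=t$ and $p'=w'(t)$ gives $w'(t)=t+c_j$. By (C) and \eqref{compare}, $(i,j)$ is an inversion of $w$.

Any $j\in U$ ends a decreasing subsequence in $U$ of length $\kappa(j)-1$, and no longer one. The first term of this subsequence has $\kappa=2$, so we have just shown that some $i\in A$ can be put in front of it. If $i'\in A$ and $i'>j$, then $w(i')>w(i)>w(j)$. Thus no inversion of $w$ ends in $A$. It follows that $\kappa_w=\kappa$, and that $c_j(w)=c_j$ for $j\in U$.

Finally let $i\in A$. As no inversion ends at $i$, there is no $t\le r(i)$ with $w'(t)>r(i)+c_i$. By \eqref{compare}, and by \eqref{flux} for $w'$,
$$c_i(w)=\#\{t>r(i) : w'(t)\le r(i)+c_i\}=c_i .$$
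Since $w(i)=i+c_i$, formula \eqref{flux} with $p=i$ and $p'=w(i)$ shows that $w\in W_n$.
\end{proof}

The inequalities can be solved. Given $\kappa$, let $m_k$ be the number of classes modulo $n$ on which $\kappa=k$, and let $n_k=m_{k+1}+\dots+m_N$. Put
\begin{equation}\label{free}
\gamma_j=\delta(j^-,j)+c_j-c_{j^-},\qquad
e_k=\min_{\kappa(j)=k+1}\big(c_{j^*}-c_j-\delta(j^*,j)-1\big)\quad(k<N).
\end{equation}

\begin{theorem}\label{NF}
Let $1\le N\le n$. The map $(\kappa,c)\mapsto\mathbf w(c)$ is a bijection from the $N$-admissible pairs onto the elements of height $N$ of $W_n$. The word \eqref{word} is reduced and its level function is $\kappa$.

Through \eqref{free}, these elements correspond bijectively to the triples $(\kappa,\gamma,e)$ where
\begin{itemize}
\item $\kappa$ is any surjection $\Z/n\Z\to\{1,\dots,N\}$;
\item $\gamma$ is any function $\Z/n\Z\to\N$ whose sum on $\kappa^{-1}(k)$ is $n_k$ for each $k$;
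\item $e$ is any element of $\N^{N-1}$.
\end{itemize}
\end{theorem}

\begin{proof}
The code of any $w$ has a zero, by (A). So the first assertion follows from Lemmas~\ref{code}, \ref{necessary} and \ref{sufficient}.

Conditions (B) and (C) say that $\gamma\ge0$ and $e\ge0$. The numbers $\delta(j^-,j)$ for the classes $j$ of level $k$ add up to $n_k$. Hence a periodic $\gamma$ comes from a periodic $c$ exactly when it has the stated sums, and it then determines $c$ up to one additive constant on each level. On level $N$ both $\gamma$ and $\delta$ vanish, so $c$ is constant there and (A) fixes the constant. The remaining constants are fixed in turn by $e_{N-1},\dots,e_1$, which can be prescribed freely.
\end{proof}

\begin{example}
For $N=2$ the theorem lists the fully commutative elements other than $1$. The words \eqref{word} then differ from those of \cite{AH1} only by commutations.

For $n=N=3$ there are two functions $\kappa$ up to rotation. If $\kappa=(1,2,3)$, then $c=(c_1,c_2,0)$ with $c_1>c_2\ge1$. If $\kappa=(1,3,2)$, then $c=(c_1,0,c_3)$ with $c_1-2\ge c_3\ge1$. The shortest words in these two families are $\sigma_2\cdot\sigma_1\sigma_2$ and $\sigma_0\cdot\sigma_2\cdot\sigma_0\sigma_1$.
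\end{example}

\section{Cells and cell ideals}

For $w\in W_n^e$ and two classes modulo $n$, write $\bar\imath\succ\bar\jmath$ if they have representatives forming an inversion $(i,j)$. This is a strict partial order on $\Z/n\Z$, whose chains come from the decreasing subsequences of $w$. The \emph{shape} $\sh(w)$ is the partition $\lambda$ of $n$ such that $\lambda_1+\dots+\lambda_k$ is the largest size of a union of $k$ chains. In particular $\lambda_1$ is the height. The fibres of $\sh$ are the two-sided Kazhdan-Lusztig cells, by Shi and Lusztig \cite{Sh1,Lu1}; see \cite[Chapter 2]{Xi} for $W_n^e$.

In the normal form, the cell depends only on bounded data.

\begin{corollary}
The shape of the element with parameters $(\kappa,\gamma,e)$ does not change when each $e_k$ is replaced by $\min(e_k,n_k)$. If $e_k\ge n_k$ for all $k$, its columns have lengths $m_1,\dots,m_N$, in some order.
\end{corollary}

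\begin{proof}
The set $S=\{i : \kappa(i)\le k\}$ is a cut of $w$. Raising $e_k$ by one adds $\mathbf 1_S$ to the code, so it replaces $w$ by $d_{w(S)}w$. Doing this $n_k$ times adds $n_k$ to the values on $S$ and $n_k-n$ to the others. A class in $S$ and a class outside $S$ have representatives $i,j$ with $w(i)<w(j)<w(i)+n$. Then $i<j$, and $(i,j)$ is an inversion after these $n_k$ steps.

Thus, once $e_k\ge n_k$, every class in $S$ lies above every class outside $S$. By Lemma~\ref{push}, further steps do not change the order $\succ$. If this holds for all $k$, the chains are the sets with at most one class on each level.
\end{proof}

From now on $K$ is a commutative ring and $q\in K^\times$. The Hecke algebra $H_n$ of $W_n$ has generators $g_i$ for $i\in\Z/n\Z$, subject to the braid relations and $g_i^2=(q-1)g_i+q$. We put $H_1=K$. The extended algebra is $H_n^e=\bigoplus_{d\in\Z}H_n\rho^d$, with $\rho g_i\rho^{-1}=g_{i+1}$. It has the standard basis $(g_w)_{w\in W_n^e}$, and $\rho^n$ is central in it.

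For $J\subsetneq\Z/n\Z$ let $W_J=\langle\sigma_i : i\in J\rangle$, and let
$$x_J=\sum_{w\in W_J}g_w$$
be its \emph{symmetrizer}. The \emph{type} of $J$ is the partition formed by the sizes of the orbits of $W_J$ on $\Z/n\Z$. We write $x_\lambda$ for the symmetrizer of the standard Young subgroup of type $\lambda$. We denote the conjugate of $\lambda$ by $\lambda'$ and the dominance order by $\le$. A set $\Lambda$ of partitions of $n$ is an \emph{upper set} if $\lambda\in\Lambda$ and $\mu\ge\lambda$ imply $\mu\in\Lambda$.

\begin{definition}
Let $n\ge2$ and let $\Lambda$ be an upper set. The \emph{cell ideal} $I_\Lambda$ is the two-sided ideal of $H_n$ generated by the $x_J$ whose type lies in $\Lambda$. We write $I_\Lambda^e=\bigoplus_dI_\Lambda\rho^d$ for the ideal of $H_n^e$ with the same generators.
\end{definition}

Let $\A=\Z[v,v^{-1}]$. The ring $K[v]/(v^2-q)$ is free of rank two over $K$, and Theorems~\ref{ann}, \ref{main} and \ref{TLN} can be checked after this extension of scalars. \emph{We therefore assume that $K$ is an $\A$-algebra with $q=v^2$.} We then have the Kazhdan-Lusztig basis \cite{KL}
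$$C_w=v^{-l(w)}\sum_{y\le w}P_{y,w}(q)\,g_y\qquad(w\in W_n^e),$$
where the sum is over the Bruhat order. We use two results on this basis. Both hold over $\A$, and pass to $K$ by extension of scalars.

\smallskip
\noindent\textbf{(F1)} (Shi \cite{Sh2}.) \emph{For each upper set $\Lambda$, the $C_w$ with $\sh(w)\in\Lambda$ span a two-sided ideal of $H_n^e$.}
\smallskip

Let $E_\lambda$ be the quotient of the ideal attached in (F1) to $\{\mu\ge\lambda\}$ by the one attached to $\{\mu>\lambda\}$. It is an $H_n^e$-bimodule with basis the $C_w$ of shape $\lambda$. Put
$$D_\lambda=\frac{n!}{\prod_k\lambda'_k!},\qquad
B_\lambda=K\otimes_\Z\operatorname{Rep}\Big(\prod_iGL_{\lambda_i-\lambda_{i+1}}(\mathbb C)\Big),$$
where $\operatorname{Rep}$ denotes the representation ring. Thus $B_\lambda$ is a polynomial ring over $K$ in $\lambda_1$ variables, some of which are inverted.

\smallskip
\noindent\textbf{(F2)} (Lusztig \cite[\S2]{Lu2}, N.~Xi \cite{Xi}.) \emph{There is a $K$-linear identification $E_\lambda=\Mat_{D_\lambda}(B_\lambda)$ with the following properties. The left action of any $h\in H_n^e$ is left multiplication by a matrix, and its right action is right multiplication by a matrix. If $w_\lambda$ is the longest element of the standard Young subgroup of type $\lambda$, then $C_{w_\lambda}$ is the matrix unit $E_{11}$. The $C_w$ with $w$ in the left (respectively right) cell of $w_\lambda$ span the first column (respectively row).}
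\smallskip

To obtain this formulation, identify $E_\lambda$ with the based ring of the cell by $C_w\mapsto t_w$. Lusztig shows that the left action of $H_n^e$ commutes with right multiplication in this ring, and symmetrically. Xi identifies the based ring with the matrix ring, and $w_\lambda$ is a distinguished involution. This is the structure behind the affine cellularity of $H_n^e$, proved by Koenig and C.~Xi \cite{KX}. The next proposition is essentially contained in their work; see also \cite{Be}.

\begin{proposition}\label{ideal}
Let $\Lambda$ be an upper set. Then $I_\Lambda^e$ is spanned by the $C_w$ with $\sh(w)\in\Lambda$, and is generated by the $x_\lambda$ with $\lambda\in\Lambda$. The $g_w$ with $w\in W_n$ and $\sh(w)\notin\Lambda$ form a basis of $H_n/I_\Lambda$.
\end{proposition}

\begin{proof}
If $w_J$ is the longest element of $W_J$, then $x_J=v^{l(w_J)}C_{w_J}$ and $\sh(w_J)$ is the type of $J$. By (F1), $I_\Lambda^e$ lies in the stated span. By descending induction on $\lambda$, the first two assertions follow if $x_\lambda$ generates the bimodule $E_\lambda$.

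An element $w$ of the left cell of $w_\lambda$ has the same right descents as $w_\lambda$, so $C_w\in H_n^ex_\lambda$ by \cite{KL}. Hence $H_n^e\cdot E_{11}$ is the whole first column. Likewise $E_{11}\cdot H_n^e$ is the whole first row. If $h\cdot E_{11}=bE_{i1}$ and $E_{11}\cdot h'=E_{1j}$, then $h\cdot E_{11}\cdot h'=bE_{ij}$ by (F2). So $E_{11}$ generates $E_\lambda$.

The last assertion holds because the transition from $(g_w)$ to $(C_w)$ is triangular with invertible diagonal.
\end{proof}

\section{The tower of word modules}

The homomorphism of affine braid groups in \cite[Lemma 3.1]{AH1} respects the quadratic relations. It gives the homomorphism of algebras
$$
R_n:H_n\longrightarrow H_{n+1},\qquad g_i\longmapsto g_i\quad(1\le i<n),\qquad g_0\longmapsto g_ng_0g_n^{-1}.
$$
Conjugation by $\rho g_n^{-1}$ in $H_{n+1}^e$ permutes $R_n(g_1),\dots,R_n(g_{n-1}),R_n(g_0)$ cyclically. Indeed, it sends $g_{n-1}$ to $g_0^{-1}g_ng_0=R_n(g_0)$, and $R_n(g_0)$ to $\rho g_0\rho^{-1}=g_1$. So $R_n$ extends to $H_n^e\to H_{n+1}^e$, for all $n\ge1$, by
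$$R_n(\rho)=\rho g_n^{-1}.$$
We put
$$Y_{n+1}=\rho^{n+1}R_n(\rho)^{-n}\in H_{n+1}\rho .$$
This is a unit of $H_{n+1}^e$ that commutes with the image of $R_n$.

Let $P=K[z_1^{\pm1},\dots,z_N^{\pm1}]$, and let $m\in\N^N$ have sum $n$. We denote by $V_m$ the free $P$-module on the words $f=f_1\cdots f_n$ in which each letter $k$ occurs $m_k$ times. We regard a word as a periodic function on $\Z$. The group $W_n^e$ acts $P$-linearly on $V_m$ by $w\cdot f=z^r\,(f\circ w^{-1})$, where
\begin{equation}\label{winding}
r_k=\#\{i : f_i=k,\ i\le0<w(i)\}-\#\{i : f_i=k,\ w(i)\le0<i\}.
\end{equation}
This is an action because net numbers of crossings add under composition. For $1\le i<n$ the generator $\sigma_i$ exchanges $f_i$ and $f_{i+1}$. We now define $P$-linear operators by
\begin{equation}\label{action}
\rho f=\rho\cdot f=z_{f_n}\,f_nf_1\cdots f_{n-1},\qquad
g_if=\begin{cases}
-f&\text{if }f_i=f_{i+1},\\
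\sigma_i\cdot f&\text{if }f_i<f_{i+1},\\
q\,\sigma_i\cdot f+(q-1)f&\text{if }f_i>f_{i+1}.
\end{cases}
\end{equation}
For $1\le i<n$ these are the usual formulas for the module of the finite Hecke algebra induced from the sign character of a Young subalgebra. They also satisfy $\rho g_i\rho^{-1}=g_{i+1}$ for all $i$. Every defining relation of $H_n$ is a rotation of one that does not involve $g_0$. So $V_m$ is an $H_n^e$-module, familiar as a twisted periodic spin chain. The element $\rho^n$ acts on it by $z^m$.

A \emph{rescaling} of $V_m$ is the module obtained by replacing each $z_k$ in \eqref{action} by $u_kz_k$, with $u_k\in K^\times$. This substitution is an automorphism of $P$, so it does not change the annihilator in $H_n^e$. We write $\varepsilon_k$ for the $k$-th unit vector.

\begin{lemma}\label{branch}
Let $m\in\N^N$ have sum $n+1$, and let $F_k\subset V_m$ be spanned by the words whose last letter is at most $k$. Then $F_k$ is stable under $R_n(H_n^e)$.

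If $m_k>0$, deleting the last letter identifies $F_k/F_{k-1}$ with the rescaling of $V_{m-\varepsilon_k}$ in which $z_k$ becomes $-z_k$ and $z_j$ becomes $q^{-1}z_j$ for $j<k$. On this quotient $Y_{n+1}$ acts by an element of $K^\times z_k$.
\end{lemma}

\begin{proof}
The generators $g_1,\dots,g_{n-1}$ do not affect the last letter. Write a word as $fjk$, where $f$ has length $n-1$. Since $g_n^{-1}=q^{-1}g_n+q^{-1}-1$, we have
$$
\rho g_n^{-1}(fjk)=\begin{cases}
z_j\,(jfk)&\text{if }j>k,\\
-z_k\,(jfk)&\text{if }j=k,\\
q^{-1}z_j\,(jfk)+(q^{-1}-1)z_k\,(kfj)&\text{if }j<k.
\end{cases}
$$
In the third case $kfj$ lies in $F_{k-1}$. So $R_n(\rho)$ preserves the filtration and acts on the quotients as stated. It acts invertibly on each of them, so its inverse preserves the filtration too. Finally, $\rho^{n+1}$ acts by $z^m$, and $R_n(\rho)^n$ acts on $F_k/F_{k-1}$ by an element of $K^\times z^{m-\varepsilon_k}$.
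\end{proof}

\begin{lemma}\label{kill}
Let $\lambda$ be the partition whose column lengths are the nonzero entries of $m$. Then $x_\nu V_m=0$ unless $\nu\le\lambda$. Moreover $x_\lambda$ sends some word to a nonempty sum of distinct words.
\end{lemma}

\begin{proof}
Cut the positions $1,\dots,n$ into blocks of sizes $\nu_1,\nu_2,\dots$. If $i$ and $i+1$ lie in one block, then $x_\nu g_i=qx_\nu$ and $x_\nu\in H_n(1+g_i)$. By the first relation, sorting a word $f$ within each block changes $x_\nu f$ only by a unit. By the second, $x_\nu f=0$ if some block of the sorted word repeats a letter. So if $x_\nu f\ne0$, then for all $j$
$$\nu_1+\dots+\nu_j\le\sum_k\min(j,m_k)=\lambda_1+\dots+\lambda_j .$$

For $\nu=\lambda$, let the $j$-th block of $f$ list the letters $k$ with $m_k\ge j$ in increasing order. Then $g_yf=y\cdot f$ for all $y$ in the Young subgroup, and these words are distinct.
\end{proof}

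\begin{lemma}\label{simple}
Let $K\subset F$ be fields, and let $z_1,\dots,z_N\in F$ be algebraically independent over $K$. Then $F\otimes_PV_m$ is a simple module for $F\otimes_KH_n^e$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. We may discard the letters with $m_k=0$. Restrict along $R_{n-1}$, and consider the filtration of Lemma~\ref{branch} over $F$. Its quotients are simple by induction, since rescaling preserves algebraic independence.

Let $M$ be a submodule of dimension $d>0$, and put $d_k=\dim (M\cap F_k)/(M\cap F_{k-1})$. It suffices to show that all $d_k$ are positive. Let $\Delta$ be the determinant of $\rho$ on $M$. Then $\Delta^n=z^{dm}$. The eigenvalues of $g_{n-1}$ lie in $\{-1,q\}$, so the determinant of $R_{n-1}(\rho)$ on $M$ lies in $K^\times\Delta$. Computing its $(n-1)$-th power on the filtration gives
$$\Delta^{n-1}\in K^\times z^{dm}\prod_kz_k^{-d_k}.$$
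Hence $\Delta\in K^\times\prod_kz_k^{d_k}$. Taking $n$-th powers, we find $nd_k=dm_k>0$ for all $k$.
\end{proof}

We write $V_{\lambda'}$ for the word module with $N=\lambda_1$ and $m=\lambda'$. It has rank $D_\lambda$ over $P$. By Proposition~\ref{ideal} and Lemma~\ref{kill},
\begin{equation}\label{vanish}
C_wV_{\lambda'}=0\quad\text{unless}\quad\sh(w)\le\lambda ,
\end{equation}
since the partitions $\nu\not\le\lambda$ form an upper set. So the action defines a map $\pi:E_\lambda\to\End_P(V_{\lambda'})$.

\begin{proposition}\label{layer}
If $K$ is a field, then $\pi$ is injective.
\end{proposition}

\begin{proof}
Write $B=B_\lambda$ and $D=D_\lambda$. Let $F=K(z_1,\dots,z_N)$, and let $\mathcal E$ be the algebra of $F$-linear endomorphisms of $F\otimes_PV_{\lambda'}$. Lemma~\ref{simple} applies over an algebraic closure of $F$. By Burnside's theorem, $F\otimes_KH_n^e$ therefore maps onto $\mathcal E$.

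Extend $\pi$ to an $F$-linear map $\pi_F:F\otimes_KE_\lambda\to\mathcal E$. Its image is a two-sided ideal, and is nonzero by Lemma~\ref{kill}. So $\pi_F$ is surjective.

The multiplication of $H_n^e$ induces a product $*$ on $E_\lambda$, and $\pi_F$ respects it. By (F2) this product is $B$-linear in each factor. If $\pi_F(a)=0$ and $b\in B$, then for all $a'$
$$\pi_F(a')\,\pi_F(ba)=\pi_F\big(a'*(ba)\big)=\pi_F\big((ba')*a\big)=0 .$$
By surjectivity, $\pi_F(ba)=0$. Thus $B$ acts on $\mathcal E$, and by (F2) it acts by endomorphisms of $\mathcal E$-bimodules. These are scalars. We obtain a homomorphism of $K$-algebras $\chi:B\to F$ such that
\begin{equation}\label{chi}
\pi\Big(\sum_{i,j}b_{ij}E_{ij}\Big)=\sum_{i,j}\chi(b_{ij})\,\pi(E_{ij}).
\end{equation}
The $D^2$ elements $\pi(E_{ij})$ span $\mathcal E$, so they form a basis. It remains to show that $\chi$ is injective.

By \eqref{chi}, left multiplication by $Y_n$ on $\mathcal E$ has a matrix with entries in $\chi(B)$ in this basis. Its eigenvalues are therefore integral over $\chi(B)$. By Lemma~\ref{branch} they include an element of $K^\times z_k$ for every $k$. So $\chi(B)$ has transcendence degree $N=\lambda_1$ over $K$. But $B$ is a finitely generated domain of transcendence degree $\lambda_1$, and its quotient by any nonzero prime ideal has smaller transcendence degree. Hence $\ker\chi=0$.
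\end{proof}

\begin{theorem}\label{ann}
Let $K$ be a commutative ring, let $q\in K^\times$, and let $\Lambda$ be an upper set of partitions of $n\ge2$. Then
$$I_\Lambda^e=\bigcap_{\lambda\notin\Lambda}\Ann_{H_n^e}(V_{\lambda'}).$$
\end{theorem}

\begin{proof}
By \eqref{vanish} we have a homomorphism
$$\theta_K:H_n^e/I_\Lambda^e\longrightarrow\bigoplus_{\lambda\notin\Lambda}\End_P(V_{\lambda'}),$$
and we must show that it is injective.

Suppose first that $K$ is a field. Let $h\neq0$ be a combination of elements $C_w$ with $\sh(w)\notin\Lambda$, and let $\lambda$ be minimal among the shapes that occur in it. By \eqref{vanish}, only the terms of shape $\lambda$ act on $V_{\lambda'}$. Their sum acts nontrivially by Proposition~\ref{layer}.

In general, $\theta_K$ is obtained by extension of scalars from $\theta_\A$. By Proposition~\ref{ideal}, $\theta_\A$ is a map of free $\A$-modules. Take any $r$ basis elements of its source. Their images form a finite matrix with $r$ columns. By the field case, this matrix has rank $r$ modulo every maximal ideal of $\A$. So its $r\times r$ minors generate the unit ideal, and Cramer's rule gives it a left inverse over $\A$. The $r$ images therefore remain linearly independent over $K$.
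\end{proof}

\section{The tower of cell quotients}

For a partition $\lambda$ of $n$, let $\lambda\cup1$ be the partition of $n+1$ obtained by adding a part equal to $1$. Its conjugate is $\lambda'+\varepsilon_1$, so $\lambda\cup1\le\mu\cup1$ if and only if $\lambda\le\mu$. Given upper sets $\Lambda$ and $\Gamma$ of partitions of $n$ and $n+1$ respectively, we define the upper sets
$$\Lambda^+=\{\mu : \mu\ge\lambda\cup1\text{ for some }\lambda\in\Lambda\},\qquad
\Gamma^-=\{\lambda : \lambda\cup1\in\Gamma\}.$$
Then $(\Lambda^+)^-=\Lambda$.

\begin{theorem}\label{main}
Let $K$ be a commutative ring, let $q\in K^\times$, and let $n\ge2$.
\begin{enumerate}
\item For every cell ideal $I_\Gamma$ of $H_{n+1}$ we have $R_n^{-1}(I_\Gamma)=I_{\Gamma^-}$.
\item For every cell ideal $I_\Lambda$ of $H_n$, the ideal of $H_{n+1}$ generated by $R_n(I_\Lambda)$ is $I_{\Lambda^+}$.
\end{enumerate}
Consequently all arrows of the tower
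$$H_n/I_\Lambda\stackrel{R_n}{\longrightarrow}H_{n+1}/I_{\Lambda^+}\stackrel{R_{n+1}}{\longrightarrow}H_{n+2}/I_{\Lambda^{++}}\longrightarrow\cdots$$
are injective. The same statements hold for the extended algebras.
\end{theorem}

\begin{proof}
(1) We have $R_n(x_\lambda)=x_{\lambda\cup1}$, so $R_n(I^e_{\Gamma^-})\subset I^e_\Gamma$ by Proposition~\ref{ideal}. Conversely, let $h\in H_n^e$ satisfy $R_n(h)\in I_\Gamma^e$, and let $\lambda\notin\Gamma^-$. Then $\lambda\cup1\notin\Gamma$, so $R_n(h)$ annihilates $V_{\lambda'+\varepsilon_1}$. By Lemma~\ref{branch}, the subspace $F_1$ of this module is a rescaling of $V_{\lambda'}$. Thus $h$ annihilates $V_{\lambda'}$ for every $\lambda\notin\Gamma^-$, and Theorem~\ref{ann} gives $h\in I^e_{\Gamma^-}$. This proves the extended statement. Intersecting with $H_n$ gives (1).

(2) Let $I'$ be the ideal generated by $R_n(I_\Lambda)$. By (1) it lies in $I_{\Lambda^+}$. Conjugation by $Y_{n+1}$ preserves $H_{n+1}$ and fixes $R_n(I_\Lambda)$ pointwise, so it preserves $I'$. Since $\rho Y_{n+1}^{-1}$ is a unit of $H_{n+1}$, conjugation by $\rho$ preserves $I'$ as well. Hence $\bigoplus_dI'\rho^d$ is an ideal of $H_{n+1}^e$. By Proposition~\ref{ideal}, it suffices to show that it contains $x_\mu$ for all $\mu\in\Lambda^+$.

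Let $\mu\ge\lambda\cup1$ with $\lambda\in\Lambda$, and let $\nu$ be obtained from $\mu$ by lowering the last part by one. Each partial sum of $\nu$ equals either $n$ or the corresponding partial sum of $\mu$. So $\nu\ge\lambda$, and $\nu\in\Lambda$. The standard Young subgroup of type $\nu\cup1$ is contained in that of type $\mu$. Therefore $x_\mu\in H_{n+1}R_n(x_\nu)\subset I'$.

The last assertion is (1) with $\Gamma=\Lambda^+$, applied at each step.
\end{proof}

For $N\ge1$, let $\TL_n^{(N)}(q)$ be the quotient of $H_n$ by the symmetrizers $x_J$, where $J\subsetneq\Z/n\Z$ consists of $N$ consecutive classes. There is no relation if $n\le N$. For $N=2$ the relations are
$$g_ig_{i+1}g_i+g_ig_{i+1}+g_{i+1}g_i+g_i+g_{i+1}+1=0,$$
and we recover the algebra $\TL_n(q)$ of \cite{AH1}. A symmetrizer of type $\lambda$ with $\lambda_1>N$ is a multiple of one of these $x_J$. So $\TL_n^{(N)}(q)=H_n/I_\Lambda$ for $\Lambda=\{\lambda : \lambda_1>N\}$. By Proposition~\ref{ideal}, the normal forms of Theorem~\ref{NF} in heights $1,\dots,N$ give a basis of this algebra. By Lemma~\ref{kill}, it acts on $V_m$ for every $m\in\N^N$ of sum $n$.

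The level function singles out one matrix coefficient for each basis element. The idea goes back to the treatment of the affine nil Temperley-Lieb algebra by Benkart and Meinel \cite{BM}. For $w\in W_n$ of height at most $N$, regard $\kappa_w$ as a word in the letters $1,\dots,N$. For $h\in H_n$, let $\psi_w(h)$ be the coefficient of $w\cdot\kappa_w$ in $h\kappa_w$, with respect to the $K$-basis $(z^rf)$.

\begin{lemma}\label{triangular}
The pair $(\kappa_w,\,w\cdot\kappa_w)$ determines $w$. For $y\in W_n$ we have $\psi_w(g_y)=0$ unless $w\le y$ in the Bruhat order, and $\psi_w(g_w)$ is a unit.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_w$, and let $u\in W_n$ be increasing on each level $L$ of $\kappa$. The word in $u\cdot\kappa$ determines $u(L)$. The exponent \eqref{winding} distinguishes the increasing bijections $L\to u(L)$. So $u$ is determined by $u\cdot\kappa$, which proves the first assertion.

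Expand $g_y\kappa$ along a reduced word of $y$, using \eqref{action}. Each term is a multiple of $u\cdot\kappa$, where $u$ is the product of a subword in which every generator exchanges two different letters. Such a $u$ satisfies $u\le y$ and is increasing on each level. The term contributes to $\psi_w(g_y)$ only if $u=w$.

If $y=w$, only the full word contributes. Each of its generators creates an inversion of $w$, so it does exchange different letters. The coefficient is then a power of $q$.
\end{proof}

\begin{theorem}\label{TLN}
Let $K$ be a commutative ring, let $q\in K^\times$, and let $N\ge1$. Every arrow of the tower
$$\TL_1^{(N)}(q)\stackrel{R_1}{\longrightarrow}\TL_2^{(N)}(q)\longrightarrow\cdots\longrightarrow\TL_n^{(N)}(q)\stackrel{R_n}{\longrightarrow}\TL_{n+1}^{(N)}(q)\longrightarrow\cdots$$
is injective and has a $K$-linear left inverse.
\end{theorem}

\begin{proof}
The case $n=1$ holds because $1$ belongs to a basis. Let $n\ge2$. The arrow is well defined by Theorem~\ref{main}(1). Let $w$ run over the elements of $W_n$ of height at most $N$. Lower Bruhat intervals are finite, so Lemma~\ref{triangular} shows that
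$$\Psi=(\psi_w)_w:\TL_n^{(N)}(q)\longrightarrow\bigoplus_wK$$
is an isomorphism of $K$-modules.

Write $w\cdot\kappa_w=z^rf$, and let $\kappa_w1$ and $f1$ be the words obtained by appending the letter $1$. For $h\in\TL_{n+1}^{(N)}(q)$, let $\psi'_w(h)$ be $(-1)^{r_1}$ times the coefficient of $z^r(f1)$ in $h(\kappa_w1)$. There are finitely many words $\kappa_w$, and $(\kappa_w,z^rf)$ determines $w$. So for a given $h$, only finitely many $\psi'_w(h)$ are nonzero. Lemma~\ref{branch} with $k=1$ gives $\psi'_w\circ R_n=\psi_w$. Hence $\Psi^{-1}\circ(\psi'_w)_w$ is a left inverse of $R_n$.
\end{proof}

\begin{remark}\label{limits}
Theorem~\ref{main} does not extend to arbitrary ideals, even among quotients of the affine Temperley-Lieb algebra. Take $K=\mathbb Q$, $q=1$ and $n=4$. Let $I$ be generated by the symmetrizer and the antisymmetrizer of $\langle\sigma_1,\sigma_2\rangle$. Both vanish on the two-dimensional irreducible representation of the quotient $\mathfrak S_4$ of $W_4$, so $H_4/I\ne0$. Every partition of $5$ has a row or a column of length at least $3$. Hence the same two elements generate the unit ideal of $\mathbb Q[\mathfrak S_5]$, and so of $H_5$.

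If $K$ is a field over which the finite Hecke algebra of $\mathfrak S_n$ is semisimple, Young's rule shows that a symmetrizer of type $\lambda$ in that algebra generates those of all types $\mu\ge\lambda$. In that case every family of symmetrizers that is stable under rotation generates a cell ideal, and Theorem~\ref{main} applies to it. Over an arbitrary ring such a family need not generate a cell ideal, and we do not know whether its tower is always faithful.
\end{remark}

\end{document}
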